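\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\side}{side}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\cntr}{center}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\sign}{sign}

\title{Sampling from convex sets with a cold start:\\ a short proof using Knothe maps}
\author{Claude}
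\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A random walk on a convex body $K\subseteq\R^n$ mixes rapidly from a \emph{cold
start} if its mixing time stays polynomial when the initial density is
exponentially large. Narayanan, Rajaraman and Srivastava proved this for
coordinate hit-and-run (CHR) and for a family of chains on Whitney decompositions
of $K$. Two more proofs for CHR have appeared since, one through canonical paths
and one through the solvability of the divergence equation in Sobolev spaces.

We derive both theorems of Narayanan, Rajaraman and Srivastava from one explicit
vector field: the displacement of a Knothe map, multiplied by a concave function
that vanishes on the boundary of $K$. The proof integrates this field along
axis-parallel chords. It takes no isoperimetric or Poincar\'e inequality as
input, and the only result it quotes is that large conductance implies rapid
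mixing. For the Whitney chains we recover the original bound. For CHR we obtain
$n^4$ in place of the original $n^9$, which matches what follows from the work of
Kook and Vempala. The same field also proves an $\ell_0$-isoperimetric inequality
conjectured by Fernandez~V.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Since the work of Dyer, Frieze and Kannan~\cite{DFK91}, random walks have been the
main tool for sampling from the uniform distribution $\pi_K$ on a convex body
$K\subseteq\R^n$. The number of steps needed depends on the initial distribution,
which is called \emph{$M$-warm} if its density with respect to $\pi_K$ is at most
$M$. A mixing bound that is polynomial in $M$ calls for a \emph{warm start},
$M=\poly(n)$, and this takes work to produce. A bound that is logarithmic in $M$
allows a \emph{cold start}, $M=\exp(\poly(n))$, such as the uniform distribution on
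a small cube inside $K$. Lov\'asz and Vempala~\cite{LV06} proved a bound of the
second kind for the hit-and-run walk.

The lazy \emph{coordinate hit-and-run} (CHR) walk stays where it is with
probability $1/2$. Otherwise it picks a coordinate direction uniformly at random,
and moves to a uniform point on the chord of $K$ in that direction through the
current point. Laddha and Vempala~\cite{LV23} and Narayanan and
Srivastava~\cite{NS22} showed that CHR mixes in polynomial time from a warm start.
Narayanan, Rajaraman and Srivastava~\cite{NRS22} then treated cold starts. They
introduced chains $\MM_p$ that move between the cubes of a Whitney decomposition
of $K$, bounded the conductance of these chains, and transferred the bound to CHR.

\subsection{Contributions}

We give a short proof of the two main theorems of~\cite{NRS22}. Throughout, $B_p$
is the unit ball of the $\ell_p$ norm on $\R^n$. The first theorem is
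\cite[Theorem~1.1]{NRS22}, with $n^9$ replaced by $n^4$.

\begin{theorem}[see Section~\ref{sec:chr-mixing}]\label{thm:chr}
Suppose that the convex body $K$ satisfies $rB_\infty\subseteq K\subseteq RB_\infty$,
and let $0<\eps<1/2$. From any $M$-warm start, the lazy CHR walk is within total
variation distance $\eps$ of $\pi_K$ after
$O\bigl(n^4(R/r)^2\log(M/\eps)\bigr)$ steps.
\end{theorem}

The second is \cite[Theorem~1.2]{NRS22}. The chains $\MM_p$ are defined in
Section~\ref{sec:whitney-def}.

\begin{theorem}[see Section~\ref{sec:mp-mixing}]\label{thm:mp}
Let $1\le p\le\infty$, suppose that the convex body $K$ satisfies
$rB_p\subseteq K\subseteq RB_\infty$, and let $0<\eps<1/2$. From any $M$-warm
start, the walk $\MM_p$ on $K$ is within total variation distance $\eps$ of
$\pi_K$ after $O\bigl(n^{4+2/p}(R/r)^2\log(M/\eps)\bigr)$ steps.
\end{theorem}

Each theorem follows in a few lines from Proposition~\ref{prop:field}, and neither
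depends on the other. In particular, a reader who only wants the result for CHR
can skip Section~\ref{sec:whitney}.

Our proof for CHR goes through an isoperimetric inequality for axis-disjoint sets
(Theorem~\ref{thm:axis}). By the examples of Fernandez~V~\cite{FV26}, this
inequality is optimal up to a constant factor. A small change in the proof extends
it to other norms and strengthens it for small sets
(Theorem~\ref{thm:extension}), which settles a conjecture made in~\cite{FV26}.

\subsection{Discussion}

We know of three earlier proofs that CHR mixes rapidly from a cold start.

The proof in~\cite{NRS22} begins with an isoperimetric inequality for a metric that
blows up at $\partial K$. Sets with much of their mass in the interior are handled
by an inequality of Kannan, Lov\'asz and Montenegro~\cite{KLM06}, and the remaining
sets by an analysis of radial needles. This bounds the conductance of $\MM_p$. The
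passage from $\MM_\infty$ to CHR is a case analysis of neighboring cubes, which
uses the Loomis--Whitney inequality and Harper's theorem.

Fernandez~V~\cite{FV26} avoids Whitney cubes and obtains conductance
$\Omega(r/(n^3R))$ for CHR. He builds two families of canonical paths out of
coordinate moves. One carries mass inward through dyadic shells, and the other
discretizes a Brenier map in the core of $K$. The Jacobians have to be controlled
along both.

The closest work to ours, and the simplest earlier proof we know, is that of Kook
and Vempala~\cite{KV26}. They show that CHR has spectral gap
$\Omega(r^2/(n^3C_{\mathrm{PI}}))$, where $C_{\mathrm{PI}}$ is the Poincar\'e
constant of $\pi_K$ and $r$ is the Euclidean inradius. The Payne--Weinberger
inequality~\cite{PW60} gives $C_{\mathrm{PI}}=O(nR^2)$, so their result implies
Theorem~\ref{thm:chr}. It is stronger when $C_{\mathrm{PI}}$ is small, and we claim
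no improvement on their mixing time. Their certificate for the gap is a vector
field that vanishes on $\partial K$, has a prescribed divergence, and has small
Sobolev norm. Such a field exists by a chain of three estimates. The
Babu\v{s}ka--Aziz constant of $K$ is bounded by its improved Poincar\'e constant,
using results from the theory of PDEs; that constant is bounded in terms of
$C_{\mathrm{PI}}$; and $C_{\mathrm{PI}}$ is bounded separately.

The idea of certifying the mixing of CHR by a vector field that vanishes on
$\partial K$ is thus due to Kook and Vempala. Our observation is that, for
conductance, it is enough to have \emph{lower bounds} on the divergence and on the
diagonal derivatives of the field. A field with these weaker properties can be
written down directly, and none of the three estimates is needed.

The construction has classical sources. Bounding the divergence of a Knothe
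map~\cite{Kno57,Ros52} by its Jacobian is Gromov's proof of the isoperimetric
inequality~\cite[Appendix~I]{MS86}. Combining such a bound with the tangent
inequality for a concave weight appears in the work of Cabr\'e, Ros-Oton and
Serra~\cite{CRS16} and of Balogh, Guti\'errez and Krist\'aly~\cite{BGK20} on convex
cones. Ascolani, Lavenant and Zanella~\cite{ALZ24} applied Knothe maps to the Gibbs
sampler for smooth, strongly log-concave densities, and~\cite{FV26} brought mass
transport to $\ell_0$-isoperimetry. Axis-disjoint sets, and the reduction of the
conductance of CHR to them, come from~\cite{LV23}.

\subsection{Technical overview}

Let $S$ occupy at most half of $K$. Take a Knothe map $T$ that expands volume on
$S$ and sends $K$ into a slightly shrunken copy $L$ of $K$. Take a concave function
$h$ that is zero on $\partial K$ and attains its maximum everywhere on $L$. Our
field is
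\[
  V(x)=h(x)\,\bigl(T(x)-x\bigr),\qquad\text{with}\qquad
  \dv V=h\,(\dv T-n)+\nabla h\cdot(T-x).
\]
On $S$, the first term is positive because $T$ expands volume. It becomes small
near $\partial K$, where $h$ is small, but there the second term takes over: by
concavity it is at least $\max h-h(x)$. So $\dv V=\Omega(1/n)$ on all of $S$,
however close to the boundary $S$ lies. This one computation replaces the separate
treatments of interior and boundary in~\cite{NRS22,FV26}.

Since $V$ vanishes on $\partial K$, the derivative $\partial_iV_i$ has integral zero
along each chord in direction $e_i$. The divergence inside $S$ must therefore be
cancelled on the chords that meet $S$. As $T_i$ increases with $x_i$, the
derivative $\partial_iV_i$ is never very negative, so the cancellation needs a
large volume outside $S$. This is the isoperimetry required for CHR. For $\MM_p$ we
use instead that $V$ is small near $\partial K$, so that its flux out of a union of
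Whitney cubes is bounded in terms of the ergodic flow.

\subsection{Open problems}

The outer radius enters our argument through the crude bound $|T_i-x_i|\le 2R$. It
would be interesting to find an equally explicit field that recovers the dependence
on $C_{\mathrm{PI}}$ in~\cite{KV26}. One may also ask for a version of
Proposition~\ref{prop:field} for general log-concave densities.

\section{Preliminaries}

\subsection{Markov chains}

Let $P$ be a Markov kernel that is reversible with respect to a probability measure
$\pi$. It is \emph{lazy} if $P(x,\{x\})\ge1/2$ for all $x$. The \emph{ergodic flow}
out of a set $A$ and the \emph{conductance} of $P$ are
\[
  \Psi(A)=\int_A P(x,A^c)\,\pi(dx),\qquad
  \Phi=\inf_{0<\pi(A)\le1/2}\frac{\Psi(A)}{\pi(A)} .
\]
Reversibility gives $\Psi(A)=\Psi(A^c)$. We quote one result.

\begin{lemma}[{Lov\'asz and Simonovits~\cite[Corollary~1.8]{LS93}}]\label{lem:ls}
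If $P$ is lazy and reversible, then every $g\in L^2(\pi)$ with mean zero satisfies
$\langle g,P^tg\rangle_{L^2(\pi)}\le(1-\Phi^2/2)^t\,\|g\|_{L^2(\pi)}^2$ for all
integers $t\ge0$.
\end{lemma}

Let $\rho_t=P^t\rho_0$ be the density with respect to $\pi$ after $t$ steps. The
lemma, applied to $g=\rho_0-1$ at time $2t$, gives
$\|\rho_t-1\|_{L^2(\pi)}\le e^{-t\Phi^2/2}\|\rho_0-1\|_{L^2(\pi)}$. An $M$-warm start
has $\|\rho_0-1\|_{L^2(\pi)}\le M$. Hence after
\begin{equation}\label{eq:mixing}
  t\ge 2\Phi^{-2}\log(M/\eps)
\end{equation}
steps, $\|\rho_t-1\|_{L^2(\pi)}$ is at most $\eps$, and so is the total variation
distance to $\pi$.

\subsection{Geometric facts}

\paragraph{Notation}
A convex body is a compact convex set $K$ with nonempty interior $K^\circ$. We
discard the null set $\partial K$, and take all subsets of $K$ to be Borel subsets
of $K^\circ$. An \emph{$i$-chord} is a nonempty intersection of $K^\circ$ with a
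line parallel to $e_i$. We write $d_p(x)$ for the $\ell_p$ distance from $x$ to
$\R^n\setminus K$, and $a^-=\max\{-a,0\}$. Also, $x_{\le i}=(x_1,\dots,x_i)$ and
$x_{<i}=(x_1,\dots,x_{i-1})$.

\paragraph{The depth function}
Suppose that $rB_p\subseteq K$. The gauge $\|x\|_K=\inf\{t>0: x\in tK\}$ is convex
and subadditive, and $\|x\|_K\le\|x\|_p/r$. Therefore the \emph{depth}
\[
  w(x)=1-\|x\|_K
\]
is concave, vanishes on $\partial K$, is at least $\theta$ on $(1-\theta)K$ for
$0<\theta<1$, and satisfies
\begin{equation}\label{eq:lipschitz}
  |w(x)-w(y)|\le\|x-y\|_p/r .
\end{equation}
Taking $y\in\partial K$ nearest to $x$ shows that $0\le w(x)\le d_p(x)/r$ on $K$.

\section{A vector field from transport}\label{sec:field}

\subsection{The Knothe map}

The following construction is classical~\cite{Kno57,Ros52}. We include the proof to
make clear that the only regularity we need is one-dimensional.

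\begin{lemma}\label{lem:knothe}
Let $K,L\subseteq\R^n$ be convex bodies, and let $f$ be a Borel probability density
on $K^\circ$ that is bounded above and below by positive constants. There is a
Borel map $T:K^\circ\to L^\circ$ such that $T_i$ is increasing and absolutely
continuous along every $i$-chord, and
\begin{equation}\label{eq:jacobian}
  \prod_{i=1}^n\partial_iT_i(x)=f(x)\vol(L)\qquad\text{for almost every }x\in K^\circ.
\end{equation}
\end{lemma}

\begin{proof}
Let $g$ be the uniform density on $L^\circ$. Let $f_i,g_i$ be the marginals of $f,g$
on the first $i$ coordinates, with $f_0=g_0=1$. They are bounded, and are positive
exactly on the projections $K_i,L_i\subseteq\R^i$ of $K^\circ,L^\circ$. Moreover
$g_i$ is continuous on $L_i$, being proportional to the volume of a section of the
convex body $L$.

Suppose that $T_{<i}\in L_{i-1}$ has been defined as a Borel function of
$x_{<i}\in K_{i-1}$. Fix $x_{<i}$, and consider the distribution functions
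\[
  F(t)=\int_{-\infty}^t\frac{f_i(x_{<i},u)}{f_{i-1}(x_{<i})}\,du,\qquad
  G(t)=\int_{-\infty}^t\frac{g_i(T_{<i},u)}{g_{i-1}(T_{<i})}\,du .
\]
The function $F$ is Lipschitz and maps the interval $\{t:(x_{<i},t)\in K_i\}$
increasingly onto $(0,1)$. The function $G$ is an increasing $C^1$ diffeomorphism
from $\{t:(T_{<i},t)\in L_i\}$ onto $(0,1)$. Set $T_i=G^{-1}(F(x_i))$. This is a
Borel function of $x_{\le i}$, and $T_{\le i}\in L_i$. As a function of $x_i$ it is
bounded, increasing and locally Lipschitz, and hence absolutely continuous. For
almost every $x_i$, the chain rule gives
\[
  \partial_iT_i=\frac{f_i(x_{\le i})}{f_{i-1}(x_{<i})}\cdot
  \frac{g_{i-1}(T_{<i})}{g_i(T_{\le i})}.
\]
The product over $i$ telescopes to $f(x)/g(T(x))=f(x)\vol(L)$.
\end{proof}

\subsection{The vector field}

We write $\dv V$ for the sum of the pointwise derivatives $\partial_iV_i$. No other
derivatives of $V$ are used.

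\begin{proposition}\label{prop:field}
Let $rB_p\subseteq K\subseteq RB_\infty$, and let $S\subseteq K$ have
$0<\pi_K(S)\le1/2$. There is a Borel map $V:K^\circ\to\R^n$ with the following
properties.
\begin{enumerate}
\item\label{it:chord} Along every $i$-chord, $V_i$ is absolutely continuous and
  tends to $0$ at both ends. Also, $\partial_iV_i$ is integrable over $K$.
\item\label{it:div} $\dv V\ge\frac1{30n}$ almost everywhere on $S$.
\item\label{it:size} $|V_i(x)|\le\frac{2R}{r}\,d_p(x)$ for all $i$ and all
  $x\in K^\circ$.
\item\label{it:neg} If $p=\infty$, then $\sum_i(\partial_iV_i)^-\le\frac{3R}{r}$
  almost everywhere on $K$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $s=\pi_K(S)$ and $\theta=1/(6n)$. Let $T$ be the map of Lemma~\ref{lem:knothe}
for
\[
  f=\frac12\left(\frac{\one_S}{\vol(S)}+\frac1{\vol(K)}\right),\qquad L=(1-\theta)K,
\]
and define
\[
  h=\min\{w,\theta\},\qquad V(x)=h(x)\,\bigl(T(x)-x\bigr).
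\]
The function $h$ is concave, equals $0$ on $\partial K$ and $\theta$ on $L$, and
inherits the Lipschitz bound~\eqref{eq:lipschitz}. Both $x$ and $T(x)$ lie in $K$,
so $|T_i-x_i|\le2R$. This gives item~\ref{it:size} and the first sentence of
item~\ref{it:chord}.

Almost everywhere, $h$ is differentiable and
\begin{equation}\label{eq:partial}
  \partial_iV_i=h\,(\partial_iT_i-1)+\partial_ih\,(T_i-x_i).
\end{equation}
Since $\partial_iT_i\ge0$ and $0\le h\le\theta$, it follows that
\begin{equation}\label{eq:negative}
  (\partial_iV_i)^-\le\theta+|\partial_ih|\,|T_i-x_i| .
\end{equation}
Thus $\partial_iV_i$ is bounded below. Its integral over every $i$-chord is zero, so
it is integrable over $K$, which completes item~\ref{it:chord}. When $p=\infty$, the
Lipschitz bound says that $\sum_i|\partial_ih|\le1/r$. Summing~\eqref{eq:negative}
then gives $\sum_i(\partial_iV_i)^-\le\frac16+\frac{2R}r\le\frac{3R}r$, which is
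item~\ref{it:neg}.

It remains to prove item~\ref{it:div}. Almost everywhere on $S$,
\eqref{eq:jacobian} gives
\[
  J:=\prod_i\partial_iT_i=\frac{1+s}{2s}\,(1-\theta)^n\ge\frac32\cdot\frac56=\frac54 .
\]
Since $t-1\ge\log t$, we get $\sum_i(\partial_iT_i-1)\ge\log J\ge1/5$. Concavity of
$h$ gives $\nabla h(x)\cdot(T(x)-x)\ge h(T(x))-h(x)=\theta-h(x)$.
Summing~\eqref{eq:partial} over $i$, we conclude that
\[
  \dv V\ \ge\ \frac h5+(\theta-h)\ \ge\ \frac\theta5\ =\ \frac1{30n}. \qedhere
\]
\end{proof}

\section{Markov chains on Whitney decompositions}\label{sec:whitney}

\subsection{The cubes and the chain}\label{sec:whitney-def}

We recall the definitions of~\cite{NRS22}, and verify the few properties we need.
Fix $1\le p\le\infty$. A \emph{dyadic cube} is a set $Q=2^k(z+[0,1]^n)$ with
$k\in\Z$ and $z\in\Z^n$. Its $\ell_p$ diameter is $\diam_p(Q)=n^{1/p}\side(Q)$. Call
$Q$ \emph{admissible} if $d_p(\cntr(Q))\ge2\diam_p(Q)$. The \emph{Whitney
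decomposition} $\FF$ of $K$ is the set of maximal admissible dyadic cubes.

\begin{lemma}\label{lem:whitney}
The cubes of $\FF$ have disjoint interiors, their union is $K^\circ$, and each
compact subset of $K^\circ$ meets only finitely many of them. Moreover,
\begin{equation}\label{eq:whitney}
  d_p(y)\le5n^{1/p}\side(Q)\qquad\text{for all }y\in Q\in\FF .
\end{equation}
\end{lemma}

\begin{proof}
Admissible cubes lie in $K^\circ$, so each is contained in a maximal one. Every
small enough dyadic cube containing a given point of $K^\circ$ is admissible. Two
dyadic cubes whose interiors meet are nested, so distinct maximal cubes have
disjoint interiors. The parent of $Q\in\FF$ is not admissible, so its center $c$ has
$d_p(c)<4\diam_p(Q)$. As $c$ is a vertex of $Q$, this gives~\eqref{eq:whitney}.
Finally, \eqref{eq:whitney} bounds from below the sides of the cubes that meet a
given compact subset of $K^\circ$, so there are finitely many of them.
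\end{proof}

The chain $\MM_p$ has state space $\FF$. From a cube $Q$, with probability $1/2$ it
does nothing. Otherwise it draws a uniform point of $\partial Q$, which almost surely
lies in exactly one other cube $Q'$, and moves to $Q'$ with probability
$\min\{1,\side(Q')/\side(Q)\}$. Let $\pi(Q)=\vol(Q)/\vol(K)$. Since
$\vol_{n-1}(\partial Q)=2n\vol(Q)/\side(Q)$, for $Q\ne Q'$ we have
\begin{equation}\label{eq:edgeflow}
  \pi(Q)P(Q,Q')=\frac{\min\{\side(Q),\side(Q')\}\,\vol_{n-1}(Q\cap Q')}{4n\vol(K)} .
\end{equation}
This is symmetric in $Q$ and $Q'$, so $\MM_p$ is reversible with respect to $\pi$.
To use $\MM_p$ as a walk on $K$, one starts it at the cube containing the initial
point, and outputs a uniform point of the current cube.

\subsection{Bounding the conductance}

\begin{theorem}\label{thm:mp-conductance}
If $rB_p\subseteq K\subseteq RB_\infty$, then $\MM_p$ has conductance at least
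$r/(1200\,n^{2+1/p}R)$.
\end{theorem}

\begin{proof}
Let $A\subseteq\FF$ have $0<\pi(A)\le1/2$. Let $S$ be the union of its cubes, and
let $V$ be the field of Proposition~\ref{prop:field} for $S$.

Fix $i$, and ignore the null set of $i$-chords on which some coordinate $x_j$ with
$j\ne i$ is a dyadic rational. By Lemma~\ref{lem:whitney}, the cubes cut any other
$i$-chord $\ell$ into a locally finite family of intervals. So each endpoint of a
component of $\ell\cap S$ is either an end of $\ell$, where $V_i$ tends to zero, or
a point $y$ where $\ell$ passes between a cube $Q\in A$ and a cube $Q'\notin A$. By
item~\ref{it:chord} of the proposition, $\int_{\ell\cap S}\partial_iV_i$ is at most
the sum of $|V_i(y)|$ over these crossing points. By item~\ref{it:size}
and~\eqref{eq:whitney}, applied to the smaller of the two cubes,
\[
  |V_i(y)|\le\frac{10\,n^{1/p}R}{r}\,\min\{\side(Q),\side(Q')\}.
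\]
Now integrate over the $i$-chords and sum over $i$. A face $Q\cap Q'$ of positive
area is counted for just one $i$, the direction normal to it. With
item~\ref{it:div} and~\eqref{eq:edgeflow}, we obtain
\begin{align*}
  \frac{\vol(S)}{30n}\le\int_S\dv V
  &\le\frac{10\,n^{1/p}R}{r}\sum_{Q\in A,\;Q'\notin A}
     \min\{\side(Q),\side(Q')\}\,\vol_{n-1}(Q\cap Q')\\
  &=\frac{40\,n^{1+1/p}R}{r}\,\vol(K)\,\Psi(A).
\end{align*}
Since $\vol(S)=\pi(A)\vol(K)$, the theorem follows.
\end{proof}

\subsection{Rapid mixing of \texorpdfstring{$\MM_p$}{Mp}: Proof of
Theorem~\ref{thm:mp}}\label{sec:mp-mixing}

\begin{proof}[Proof of Theorem~\ref{thm:mp}]
If the initial point is $M$-warm with respect to $\pi_K$, then its cube is $M$-warm
with respect to $\pi$. By Theorem~\ref{thm:mp-conductance} and~\eqref{eq:mixing},
the law of the cube is within $\eps$ of $\pi$ after
$O(n^{4+2/p}(R/r)^2\log(M/\eps))$ steps. Drawing a uniform point from the cube turns
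$\pi$ into $\pi_K$, and cannot increase total variation distance.
\end{proof}

\section{Coordinate hit-and-run}\label{sec:chr}

Write $\ell_i(x)$ for the $i$-chord through $x$. The kernel of the lazy CHR walk is
\begin{equation}\label{eq:chr}
  P(x,A)=\frac12\,\one_A(x)+\frac1{2n}\sum_{i=1}^n
  \frac{\vol_1(A\cap\ell_i(x))}{\vol_1(\ell_i(x))}.
\end{equation}
It is an average of the identity and of conditional expectations under $\pi_K$, so
it is reversible with respect to $\pi_K$.

\subsection{Isoperimetry for axis-disjoint sets}

\begin{definition}[Laddha and Vempala~\cite{LV23}]
Two sets are \emph{axis-disjoint} if no line parallel to a coordinate axis meets
both of them.
\end{definition}

\begin{theorem}\label{thm:axis}
Let $rB_\infty\subseteq K\subseteq RB_\infty$. Let $S_1,S_2,S_3$ partition $K$, where
$S_1$ and $S_2$ are axis-disjoint and $\pi_K(S_1)\le1/2$. Then
\[
  \vol(S_3)\ge\frac{r}{90\,nR}\,\vol(S_1).
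\]
\end{theorem}

\begin{proof}
We may assume $\vol(S_1)>0$. Let $V$ be the field of Proposition~\ref{prop:field}
for $S=S_1$ and $p=\infty$. Every $i$-chord $\ell$ satisfies
\[
  \int_{\ell\cap S_1}\partial_iV_i\le\int_{\ell\cap S_3}(\partial_iV_i)^- .
\]
Indeed, if $\ell$ misses $S_1$, the left side is zero. Otherwise $\ell$ misses
$S_2$, and the left side equals $-\int_{\ell\cap S_3}\partial_iV_i$ because
$\int_\ell\partial_iV_i=0$. Integrate over the $i$-chords, sum over $i$, and use
items~\ref{it:div} and~\ref{it:neg} of the proposition:
\begin{equation}\label{eq:axis}
  \frac{\vol(S_1)}{30n}\le\int_{S_1}\dv V\le\int_{S_3}\sum_i(\partial_iV_i)^-
  \le\frac{3R}{r}\,\vol(S_3).
\end{equation}
This is the claimed bound.
\end{proof}

\subsection{Rapid mixing of CHR: Proof of Theorem~\ref{thm:chr}}\label{sec:chr-mixing}

The step from isoperimetry to conductance follows~\cite{LV23}.

\begin{theorem}\label{thm:chr-conductance}
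If $rB_\infty\subseteq K\subseteq RB_\infty$, then the lazy CHR walk has conductance
at least $r/(728\,n^2R)$.
\end{theorem}

\begin{proof}
Given $A$ with $\pi_K(A)\le1/2$, define
\[
  S_1=\Bigl\{x\in A: P(x,A^c)<\frac1{4n}\Bigr\},\qquad
  S_2=\Bigl\{x\in A^c: P(x,A)<\frac1{4n}\Bigr\},
\]
and let $S_3$ be the rest of $K$. By~\eqref{eq:chr}, an $i$-chord that meets $S_1$
has more than half of its length in $A$, and one that meets $S_2$ has more than half
of its length in $A^c$. So $S_1$ and $S_2$ are axis-disjoint. From each point of
$S_3$, the walk crosses between $A$ and $A^c$ with probability at least $1/(4n)$.
Hence $\pi_K(S_3)\le4n(\Psi(A)+\Psi(A^c))=8n\Psi(A)$. Since $A\subseteq S_1\cup S_3$,
Theorem~\ref{thm:axis} gives
\[
  \pi_K(A)\le\Bigl(\frac{90\,nR}{r}+1\Bigr)\pi_K(S_3)\le\frac{728\,n^2R}{r}\,\Psi(A).
  \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chr}]
Substitute the bound of Theorem~\ref{thm:chr-conductance} into~\eqref{eq:mixing}.
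\end{proof}

\subsection{An extension: small sets and other norms}

This subsection is not needed for Theorems~\ref{thm:chr} and~\ref{thm:mp}. A convex
body is \emph{unconditional} if it is invariant under changing the sign of any
coordinate. Fernandez~V~\cite{FV26} proved the following inequality with an extra
factor of $n$ in the denominator, and conjectured that this factor can be removed.
(He states it for a set $S_1$ and its $\ell_0$-boundary $S_3$, the set of points of
$K\setminus S_1$ that differ from a point of $S_1$ in one coordinate.) When $R/r$
exceeds an absolute constant, his examples show that the resulting bound is of the
right order, both for sets of constant measure and for exponentially small sets.

\begin{theorem}\label{thm:extension}
Let $U$ be an unconditional convex body, and let $K$ be a convex body with
$x_0+rU\subseteq K\subseteq y_0+RU$. Let $S_1,S_2,S_3$ partition $K$, where $S_1$ and
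$S_2$ are axis-disjoint and $s=\pi_K(S_1)\in(0,1/2]$. Then
\[
  \vol(S_3)\ge\frac{r}{72R}\,\min\Bigl\{1,\frac{\log(1/s)}{n}\Bigr\}\,\vol(S_1).
\]
\end{theorem}

\begin{proof}
Translate so that $x_0=0$. Put $a=(1+s)/(2s)$, so that $a\ge\max\{3/2,\,s^{-1/2}\}$.
Put $u=(\log a)/(2n)$ and $\eta=1-e^{-u}$. Construct $V$ as in
Proposition~\ref{prop:field} for $S=S_1$, with the same $\theta$, $f$ and $h$, but
with the smaller target $L=(1-\eta)K$. Here $\eta\ge\theta$, because
$(1-\eta)^n=a^{-1/2}<5/6\le(1-\theta)^n$. Item~\ref{it:chord} of the proposition and
equations~\eqref{eq:partial} and~\eqref{eq:negative} hold as before.

The function $h$ is $(1/r)$-Lipschitz for the norm $\|\cdot\|_U$. Let
$v_i=\sign(\partial_ih)\,|T_i-x_i|$. Since $U$ is unconditional,
$\|v\|_U\le\|T-x\|_U\le2R$. Summing~\eqref{eq:negative} therefore gives
\[
  \sum_i(\partial_iV_i)^-\le\frac16+\nabla h\cdot v\le\frac{3R}r .
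\]

On $S_1$ we now have $J=a^{1/2}$, so $\theta\log J=u/6$. Where $w>\theta$ we have
$\nabla h=0$, and so $\dv V\ge\theta\log J$. Where $w<\theta$ we have $h=w$ locally,
and concavity of $w$ together with $w(T)\ge\eta$ gives $\dv V\ge w\log J+\eta-w$.
The last expression is affine in $w$. It equals $\eta$ at $w=0$, and is at least
$\theta\log J$ at $w=\theta$. The set $\{w=\theta\}$ is null. Hence, almost
everywhere on $S_1$,
\begin{equation}\label{eq:profile}
  \dv V\ge\min\Bigl\{1-e^{-u},\frac u6\Bigr\}\ge\frac16\min\{1,u\}
  \ge\frac1{24}\min\Bigl\{1,\frac{\log(1/s)}{n}\Bigr\}.
\end{equation}
Using~\eqref{eq:profile} in place of the first inequality of~\eqref{eq:axis}
completes the proof.
\end{proof}

\begin{remark}
With Theorem~\ref{thm:extension} in place of Theorem~\ref{thm:axis}, the proof of
Theorem~\ref{thm:chr} works for any unconditional body in place of $B_\infty$. The
modified field also satisfies item~\ref{it:size} of Proposition~\ref{prop:field}
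when $rB_p\subseteq K\subseteq RB_\infty$, and the derivation of~\eqref{eq:profile}
uses only that $0\in K^\circ$. So the proof of Theorem~\ref{thm:mp-conductance}
yields
\[
  \frac{\Psi(A)}{\pi(A)}\ge\frac{r}{960\,n^{1+1/p}R}\,
  \min\Bigl\{1,\frac{\log(1/\pi(A))}{n}\Bigr\}
  \qquad\text{whenever }0<\pi(A)\le\frac12 .
\]
Up to constants, this is the bound on the conductance profile of $\MM_p$ proved
in~\cite{NRS22}.
\end{remark}

\end{document}
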